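\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{condM}{Condition M}
\newtheorem*{condO}{Condition O}
\newtheorem*{condW}{Condition W}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\FSR}{\mathrm{FSR}}
\newcommand{\FSP}{\mathrm{FSP}}
\newcommand{\SupFSR}{\mathrm{SupFSR}}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf Alpha-Investing in Any Order: Sharp False Selection Rate Guarantees for Doubly Sequential Online Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SAVA theorem of Yao, Sun and Gang asserts that monotone alpha-investing controls the false selection rate (FSR) at fixed times, provided that data streams are independent and wealth passes only from earlier to later tasks. We show that this restriction to arrival order is neither necessary nor sufficient. When tasks have finite deadlines, the FSR of the SAVA algorithm itself can be of order $\alpha\log(1/\alpha)$. When wealth respects the order of deadlines, or expired tasks remain eligible for selection, we prove that the FSR is at most $\alpha$ even if wealth flows backwards or in cycles. This holds under a weaker budget, which we show to be necessary and sufficient. We then prove that the number of false selections obeys Poisson factorial moment bounds uniformly in time. This gives the worst-case FSR at stopping times, $\alpha\log(1/\alpha)+O(\alpha)$. Without the condition on deadlines, the worst case has order $\sqrt\alpha$. Finally, we characterize the monotone rules that remain valid under arbitrary dependence.
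\end{abstract}

\section{Introduction}

\subsection{Doubly sequential experiments and the SAVA guarantee}

An experimentation platform launches new A/B tests while older ones are still collecting data. Each test, or task, ends when one arm is declared better or when its sampling deadline passes. The relevant error rate is the false selection rate (FSR), the expected proportion of declarations that name the wrong arm.

For this setting, \citet{YSG} introduced safe, always-valid alpha-investing (SAVA). Their Theorem~1(a) states that $\FSR_t\le\alpha$ at every fixed time $t$ if the streams are independent and three conditions hold:
\begin{itemize}
\item[(Y1)] the test levels sum to at most $\alpha(R_t\vee1)$, where $R_t$ is the number of selections;
\item[(Y2)] the level of a task depends only on tasks that arrived before it;
\item[(Y3)] the levels are non-decreasing functions of the selection indicators.
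\end{itemize}
They suggest that (Y2) cannot be removed, and they pose arbitrary dependence as an open problem. Their theorem does not cover a platform that is evaluated at a data-dependent time.

\subsection{Existing methods}

Alpha-investing is due to \citet{FS}. False discovery rate (FDR) control for monotone rules rests on the leave-one-out argument of \citet{JM} and \citet{RYWJ}. \citet{WR} treat sign errors in the synchronous setting. \citet{ZRJ} allow overlapping tests, with each level fixed when the test starts.

Later discoveries can help earlier hypotheses in the procedures of \citet{F22} and \citet{FXR}. There a level is determined by a weight and the \emph{number} of discoveries. Levels that depend on the \emph{set} of rejections are standard for familywise error control \citep{Bretz,GS}.

Guarantees that hold uniformly in time are known for synchronous online testing \citep{KR,XR} and for online Benjamini--Hochberg procedures \citep{FXR}. Under arbitrary dependence they follow from online and dynamic e-closure \citep{XFR,dH}, the latter also allowing evolving evidence. These results do not give such a guarantee for SAVA, where a level keeps growing in response to other tasks after monitoring has begun.

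\subsection{Directional errors and the role of deadlines}\label{sec:role}

A true null hypothesis can only be rejected wrongly. A directional task is different: it can be selected correctly and early on most sample paths, and wrongly and late on the rest. On the second kind of path its reward may arrive after the intended recipients have been dropped. Errors then occur exactly when there are few other selections to dilute them.

This affects Lemma~D.2 of \citet{YSG}. Its proof assumes that a dropped task would still have been dropped had another task been selected sooner. That can fail, and we show that their Theorem~1(a) is false for general finite deadlines. Their result on the marginal FSR is unaffected, as are their experiments, which use no deadlines.

\subsection{A preview of our results and contributions}

Firstly, we replace (Y2) by a condition on deadlines, Condition~O, and we weaken (Y1) to a budget that is necessary and sufficient (Theorem~\ref{thm:fixed}). Condition~O is vacuous when there are no deadlines. It can always be met by a change to SAVA that uses no more data and loses no selections.

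Secondly, we extend the guarantee from fixed times to all times simultaneously (Theorem~\ref{thm:sup}). The proof bounds the factorial moments of the number of errors by a deterministic volume inequality.

Thirdly, we identify the deadline schedules for which the original theorem holds, and we determine its worst-case failure (Theorem~\ref{thm:drop}). Table~\ref{tab:main} collects the rates. Each entry has matching upper and lower bounds.

Finally, we characterize the monotone rules that are valid under arbitrary dependence (Theorem~\ref{thm:dep}). SAVA is not among them: its FSR can be arbitrarily close to one.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\toprule
Class of rules & Fixed time & Stopping time or supremum\\
\midrule
All rules, under Condition O & $\alpha$ & $\alpha\log(1/\alpha)+O(\alpha)$\\
SAVA, any bandwidth and deadlines & $\alpha\log(1/\alpha)+O(\alpha)$ & $(2+o(1))\,\alpha\log(1/\alpha)$\\
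Rules obeying (Y2), any deadlines & $\alpha\log(1/\alpha)+O(\alpha)$ & $\Theta(\sqrt\alpha)$\\
All rules, any deadlines & $\Theta(\sqrt\alpha)$ & $\Theta(\sqrt\alpha)$\\
\bottomrule
\end{tabular}
\caption{Worst-case FSR as $\alpha\to0$, for independent streams and monotone rules obeying the budget (Y1), that is, Conditions M and W below.}\label{tab:main}
\end{table}

Section~\ref{sec:basics} sets up the problem, and Section~\ref{sec:alg} gives the algorithm and the theorems. Section~\ref{sec:num} evaluates one counterexample numerically. All proofs and counterexamples are in the Supplement.

\section{Basics of the Inference Protocol}\label{sec:basics}

\subsection{Tasks, deadlines and directional p-values}

Label the decision times $t=1,2,\ldots$ and number the tasks in order of arrival. Let $J_t=\{1,\ldots,n_t\}$ be the tasks that have arrived by time $t$. Task $j$ has a first decision time $a_j$ and a deadline $d_j\ge a_j$, possibly infinite. In the terms of \citet{YSG}, $d_j$ is the first decision time at which the tolerance of task $j$ is reached. This schedule is deterministic.

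Task $j$ has an unknown better arm $\theta^j\in\{\mathrm A,\mathrm B\}$. Let $\mathbf X^j$ be the stream that would be observed if sampling continued until $d_j$. The directional p-values $p_t^{j,\mathrm A},p_t^{j,\mathrm B}\in[0,1]$ are computed from this stream up to time $t$. They are non-increasing in $t$ and constant from $d_j$ on. A small value of $p_t^{j,o}$ is evidence for arm $o$. For the wrong arm $o\ne\theta^j$, put $U_j=\inf_t p_t^{j,o}$. Always-validity \citep{Johari} amounts to
\begin{equation}\label{eq:valid}
\Pr(U_j\le u)\le u\qquad\text{for all }u\ge0,
\end{equation}
which we assume throughout.

\subsection{False selection rates}

Let $S_t$ be the set of tasks selected by the end of time $t$, and let $R_t=|S_t|$. Let $V_t$ count those selected with the wrong arm. Define
\[
\FSP_t=\frac{V_t}{R_t\vee1},\qquad \FSR_t=\E\,\FSP_t,\qquad \SupFSR=\E\sup_t\FSP_t.
\]
The last quantity is the analogue of the SupFDR of \citet{XR}. It bounds $\FSR_\tau=\E\,\FSP_\tau$ for every finite random time $\tau$. The marginal FSR is $\mathrm{mFSR}_t=\E V_t/\E(R_t\vee1)$. Throughout, $\alpha\in(0,1)$.

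\section{The Generalized SAVA Algorithm}\label{sec:alg}

\subsection{Monotone rules, dropping and shelving}

A \emph{rule} specifies non-random levels $f_t^{j,\mathrm A}(S),f_t^{j,\mathrm B}(S)\ge0$ for task $j$ at time $t$ when the selected set is $S$. They depend on $S$ only through $(S\cap J_t)\setminus\{j\}$, and they vanish for $j\notin J_t$. Write $f_t^j=f_t^{j,\mathrm A}\vee f_t^{j,\mathrm B}$. A rule is \emph{forward} if the levels of $j$ depend only on $S\cap\{1,\ldots,j-1\}$, as in (Y2).

\begin{condM}
The levels $f_t^{j,o}(S)$ are non-decreasing in $S$ and in $t$.
\end{condM}

This is (Y3) together with monotonicity in time, which the proof of \citet{YSG} also uses (their Lemma~D.1).

Algorithm~\ref{alg} has two modes, and in both the sampling of task $j$ ends by time $d_j$. In \emph{dropping} mode, the task is eligible for selection only while $a_j\le t\le d_j$. In \emph{shelving} mode, it is eligible for all $t\ge a_j$, so its final p-values are reconsidered if its level rises. Shelving borrows the accept-to-reject idea of \citet{FXR}. For a forward rule in dropping mode, Algorithm~\ref{alg} is the procedure of \citet{YSG}.

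\begin{algorithm}[ht]
\caption{The generalized SAVA algorithm}\label{alg}
\begin{algorithmic}
\State \textbf{Input}: a rule $f$, a schedule and a mode. Set $S=\emptyset$.
\State \textbf{For each} $t=1,2,\ldots$ \textbf{do}:
\State \quad \textbf{Step 1}: Update the p-values of the tasks still being sampled.
\State \quad \textbf{Step 2}: Examine the eligible tasks $j\notin S$ in increasing order. Call arm $o$ significant if $p_t^{j,o}\le f_t^{j,o}(S)$.
\State \quad \textbf{Step 3}: At the first task with a significant arm, select that arm. If both are significant, take the smaller p-value, with ties going to A. Add the task to $S$, stop sampling it, and restart Step 2.
\State \quad \textbf{Step 4}: When no such task remains, output $S_t=S$.
\end{algorithmic}
\end{algorithm}

The next condition replaces (Y2).

\begin{condO}
Either the algorithm runs in shelving mode, or the levels of each task $j$ depend on $S$ only through $\{i\in S:d_i\le d_j\}$.
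\end{condO}

\subsection{Estimating the FSR}

Write $\Lambda_t(S)=\sum_{j\in J_t}f_t^j(S)$ for the total wealth allocated, and $\Lambda_t=\Lambda_t(S_t)$. The estimate of \citet{YSG} is $\widehat\FSR_t=\Lambda_t/(R_t\vee1)$. Imposed on every possible selected set, their budget reads as follows.

\begin{condW}
$\Lambda_t(S)\le\alpha(|S|\vee1)$ for all $t$ and all $S\subseteq J_t$.
\end{condW}

We use the smaller estimate
\begin{equation}\label{eq:est}
\widetilde\FSR_t=\sum_{j\in J_t}\frac{f_t^j(S_t)}{|S_t\cup\{j\}|}\le\widehat\FSR_t.
\end{equation}
It reflects the fact that an unselected task can become an error only by entering the denominator as well.

\subsection{Alpha-investing rules}

In the examples both arms have the same level, $j\in J_t$, and $S$ stands for $S\cap J_t$. Let $S^-$ be $S$ with its smallest element removed, with $\emptyset^-=\emptyset$. For non-negative numbers with $\sum_j\gamma_j\le1$ and $\sum_j\omega_{ij}\le1$ for each $i$, consider
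\begin{equation}\label{eq:linear}
f_t^j(S)=\alpha\Big[\gamma_j+\sum_{i\in(S\setminus\{j\})^-}\omega_{ij}\Big].
\end{equation}
The choice $\gamma_j=\I\{j\le k\}/k$ and $\omega_{ij}=\I\{i<j\le i+k\}/k$ gives the SAVA levels with bandwidth $k$. We call it the \emph{window rule}. Its levels never exceed $\alpha$. Other choices send wealth back to older tasks, for example $\omega_{ij}=\I\{1\le|i-j|\le k\}/(2k)$.

If drops must be final, the window can be adapted to the deadlines. Let $\mathcal N_i$ consist of the first $k$ indices $j>i$ with $d_j\ge d_i$, or all of them if there are fewer. Set
\begin{equation}\label{eq:aware}
f_t^j(S)=\frac\alpha k\Big[\I\{j\le k\}+\big|\{i\in S: j\in\mathcal N_i,\ \text{some }l\in S\text{ has }l<i\text{ and }d_l\le d_i\}\big|\Big].
\end{equation}

\begin{proposition}\label{prop:rules}
(a) The rules \eqref{eq:linear} and \eqref{eq:aware} satisfy Conditions M and W. Rule \eqref{eq:aware} satisfies Condition O in both modes, and it is the window rule when $d_1\le d_2\le\cdots$.

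(b) Under Condition M, every task selected by time $t$ in dropping mode is selected by time $t$ in shelving mode. In particular, shelving samples no task for longer.
\end{proposition}

\subsection{Theoretical properties under Condition O}

The first theorem places no restriction on the direction in which wealth flows beyond Condition~O.

\begin{theorem}\label{thm:fixed}
(a) Assume independent streams and Conditions M and O. Then, for every $t$,
\[
\FSR_t\le\E\,\widetilde\FSR_t\qquad\text{and}\qquad \E V_t\le\E\Lambda_t.
\]
In particular, $\widetilde\FSR_t\le\alpha$ implies $\FSR_t\le\alpha$, and $\widehat\FSR_t\le\alpha$ implies in addition $\mathrm{mFSR}_t\le\alpha$.

(b) Let $w$ be a rule satisfying Condition M, with equal levels for the two arms. Run the rule $f=\alpha w$ in shelving mode. Then $\FSR_t\le\alpha$ for all $\alpha$, all $t$ and all independent streams if and only if
\begin{equation}\label{eq:budget}
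\sum_{j\in J_t}\frac{w_t^j(S)}{|S\cup\{j\}|}\le1\qquad\text{for all }t\text{ and all }S\subseteq J_t.
\end{equation}
\end{theorem}

\begin{remark}
The budget \eqref{eq:budget} is strictly weaker than Condition~W. It admits the weighted step-down rule $w_t^j(S)=\gamma_j|S\cup\{j\}|$, which can violate Condition~W, and every mixture of that rule with \eqref{eq:linear}. By part (b), no other estimate of the FSR can certify a larger class of monotone rules $\alpha w$ from \eqref{eq:valid} and independence alone.
\end{remark}

To treat all times at once, let
\[
V(\lambda)=\sup\{V_t:\Lambda_t\le\lambda\},\qquad \sup\emptyset=0,
\]
be the number of errors made while the allocated wealth is at most $\lambda$.

\begin{theorem}\label{thm:sup}
Assume independent streams and Conditions M and O.

(a) The factorial moments of $V(\lambda)$ are at most those of a Poisson variable with mean $\lambda$:
\[
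\E\binom{V(\lambda)}{v}\le\frac{\lambda^v}{v!}\qquad\text{for all }\lambda\ge0\text{ and }v=1,2,\ldots.
\]

(b) If $\widehat\FSR_t\le\alpha$ for all $t$, then $\SupFSR\le\alpha\{\log(1/\alpha)+3.5\}$.

(c) Under the assumption of (b), let $\beta>\alpha$ and $h=\beta\log(\beta/\alpha)-\beta+\alpha>0$. For every integer $r\ge1$,
\[
\Pr(\FSP_t\ge\beta\text{ for some }t\text{ with }R_t\ge r)\le\frac{e^{-hr}}{1-e^{-h}}.
\]
\end{theorem}

\begin{remark}
The logarithm in (b) is due entirely to the early selections. By (c), the expected supremum of $\FSP_t$ over times with $R_t\ge r$ is at most $\beta+e^{-hr}/(1-e^{-h})$. Any target above $\alpha$ is therefore met at all stopping times if results are reported only after an explicit number of selections. Also, $\limsup_t\FSP_t\le\alpha$ almost surely on the event $R_t\to\infty$.
\end{remark}

\subsection{Arbitrary deadlines and arbitrary dependence}

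We next remove Condition~O. Part (a) below gives the exact range of validity of the original SAVA theorem.

\begin{theorem}\label{thm:drop}
Consider independent streams, dropping mode, and rules satisfying Conditions M and W.

(a) Fix $\alpha$ and a schedule with infinitely many tasks. The bound $\FSR_t\le\alpha$ holds for all forward rules, all streams and all $t$ if and only if $d_1\le d_2\le\cdots$.

(b) Every forward rule has $\FSR_t\le\alpha\{\log(1/\alpha)+3.5\}$ for all $t$.

(c) Every rule whose levels are at most $\alpha$, such as the window rule, has $\SupFSR\le\alpha\{2\log(1/\alpha)+7\}$.

(d) Every rule has $\SupFSR\le7\sqrt\alpha$.
\end{theorem}

We then remove independence.

\begin{theorem}\label{thm:dep}
Let $w$ be as in Theorem~\ref{thm:fixed}(b), and run $f=\alpha w$ in shelving mode. Put $m_t^j(r)=\max\{w_t^j(S):|S|\le r-1\}$. The following are equivalent:
\begin{itemize}
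\item[(i)] $\FSR_t\le\alpha$ for all $\alpha$, all $t$ and all joint laws satisfying \eqref{eq:valid};
\item[(ii)] $\SupFSR\le\alpha$ for all $\alpha$ and all joint laws satisfying \eqref{eq:valid};
\item[(iii)] $\displaystyle D_t:=\sum_{j\in J_t}\sum_{r\ge1}\frac{m_t^j(r)}{r(r+1)}\le1$ for all $t$.
\end{itemize}
\end{theorem}

\begin{remark}
Sufficiency of (iii) is the reshaping argument of \citet{BR}; see \citet{FXR} for its time-uniform form. The point here is necessity. A valid rule $w$ is dominated by the rule $m_t^j(|S\cup\{j\}|)$, which has the same $D_t$ and is thus also valid. Under arbitrary dependence, a monotone rule gains nothing from knowing which tasks were selected, beyond how many.
\end{remark}

The last result supplies the lower bounds in Table~\ref{tab:main}. The first entry, $\alpha$, is attained by a single task. For $k\ge2$ and $q\in(0,1)$, define
\begin{equation}\label{eq:g}
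g_k(q)=\sum_{j\ge k+2}\frac{q(1-q)^{j-k-2}}{j}\ \ge\ q\Big\{\log\frac1q-\sum_{j=1}^{k+1}\frac1j\Big\}.
\end{equation}
The inequality follows from $\sum_{j\ge1}(1-q)^j/j=\log(1/q)$.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$. In (a)--(c), the streams are independent, the mode is dropping, and $\tau$ is a bounded stopping time of the decisions.

(a) For the window rule, $\FSR_t$ can be arbitrarily close to $g_k(\alpha)$. So can $\FSR_\tau$, even when there are no deadlines.

(b) For the window rule, $\FSR_\tau$ can exceed any number below $g_k(q)$, where $q=1-(1-\alpha)(1-\alpha/k)^{k-1}=(2-1/k)\alpha+O(\alpha^2)$.

(c) Let $\alpha\le1/4$. Among rules satisfying Conditions M and W, a forward rule can have $\FSR_\tau\ge\sqrt\alpha/4$, and a general rule can have $\FSR_2\ge\sqrt\alpha/16$.

(d) With dependent streams and no deadlines, the FSR of the window rule can be arbitrarily close to $1$, for every $\alpha$.
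\end{proposition}

\section{A Numerical Illustration}\label{sec:num}

Table~\ref{tab:num} evaluates \eqref{eq:g}, the limiting FSR of the original SAVA algorithm in the example of Section~\ref{ce:1}. With $k=2$ and nominal level $0.05$, the FSR approaches $0.080$. The inflation in this example is smaller for wider windows, but for each $k$ it is unbounded as $\alpha\to0$. On the same data, shelving selects every task and keeps the FSR below $\alpha$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
 & $\alpha=0.1$ & $\alpha=0.05$ & $\alpha=0.01$ & $\alpha=0.001$\\
\midrule
$k=2$ & 1.15 & 1.61 & 2.92 & 5.10\\
$k=5$ & 0.80 & 1.19 & 2.38 & 4.50\\
\bottomrule
\end{tabular}
\caption{The ratio $g_k(\alpha)/\alpha$.}\label{tab:num}
\end{table}

\section{Conclusion and Discussion}

For independent streams, monotone alpha-investing controls the FSR as long as a late reward has the same eventual effect as an early one. Condition~O ensures this, and it also yields a time-uniform guarantee. One would like SAVA to keep the bound $\alpha$ for all deadlines, all stopping times and all dependence structures. Proposition~\ref{prop:sharp} shows that each of the three extensions fails separately.

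We have not determined the $O(\alpha)$ terms in Table~\ref{tab:main} or the constants in front of $\sqrt\alpha$. The necessity statements in Theorems~\ref{thm:fixed} and~\ref{thm:dep} concern rules that scale linearly with $\alpha$, as SAVA does. All our lower bounds range over arbitrary always-valid p-values, and better bounds may hold for particular parametric e-processes.

\newpage
\appendix
\begin{center}{\Large\bf Supplement}\end{center}

Section~\ref{sec:proofs} proves Proposition~\ref{prop:rules} and Theorems~\ref{thm:fixed}--\ref{thm:dep}. Section~\ref{sec:ce} gives the counterexamples behind Proposition~\ref{prop:sharp} and the necessity in Theorem~\ref{thm:drop}(a).

\section{Proofs}\label{sec:proofs}

Condition M is assumed throughout this section.

\subsection{The selected set as a least fixed point}

Define
\[
\Phi_t(S)=\{j\in J_t:\ p_t^{j,o}\le f_t^{j,o}(S)\text{ for some arm }o\}.
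\]
This set increases with $S$ and with $t$. Call $C$ \emph{$t$-closed} if $\Phi_t(C)\subseteq C$. For finite sets $L\subseteq K$, let
\begin{align*}
\cl_t(L)&=\text{the smallest $t$-closed set containing }L,\\
C_t(L\mid K)&=\text{the smallest set }C\supseteq L\text{ with }\Phi_t(C)\setminus K\subseteq C.
\end{align*}
Both exist, because each family of sets contains $J_t\cup L$ and is closed under intersection. The following facts are immediate from the definitions:
\begin{itemize}
\item $\cl_t(L)$ increases with $L$ and with $t$;
\item $C_t(L\mid K)\subseteq\cl_t(L)$, and $C_t(K\mid K)=\cl_t(K)$;
\item $C_t(L\mid K)$, and hence $\cl_t(K)$, depends only on the streams outside $K$.
\end{itemize}

\begin{lemma}\label{lem:fix}
(a) In either mode, suppose that at some moment during a time $s\le t$ the selected set is $S$, with $S\cap K=L$. Then $S\subseteq C_t(L\mid K)$.

(b) In shelving mode, $S_t=\cl_t(\emptyset)$. Moreover, $S_t=\cl_t(K)$ whenever $K\subseteq S_t$.

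(c) If Condition O holds in dropping mode, the algorithm makes the same selections as shelving mode does with the frozen rule $f^{j,o}_{t\wedge d_j}$.
\end{lemma}

\begin{proof}
(a) Write $C=C_t(L\mid K)$ and go through the elements of $S$ in order of selection. An element of $K$ lies in $L\subseteq C$. An element outside $K$ lies in $\Phi_{s'}(S')$, where $s'\le t$ and $S'$ is the set selected before it. By induction $S'\subseteq C$, so the element lies in $\Phi_t(C)\setminus K\subseteq C$.

(b) Part (a) with $K=\emptyset$ gives $S_t\subseteq\cl_t(\emptyset)$. By Step~4, $S_t$ is $t$-closed. So if $K\subseteq S_t$, then $\cl_t(K)\subseteq S_t\subseteq\cl_t(\emptyset)\subseteq\cl_t(K)$.

(c) It suffices to show that, in the shelving run with the frozen rule, an unselected task $j$ never has a significant arm after time $d_j$. Consider the first moment at which this happens. Until then, every task was selected no later than its deadline. Hence $\{i\in S:d_i\le d_j\}$ has not changed since the end of time $d_j$. The levels and p-values of $j$ are therefore the same as they were then, when $j$ had no significant arm. This is a contradiction.
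\end{proof}

Freezing preserves Condition~M and can only decrease $\Lambda_t$ and $\widetilde\FSR_t$. By (c), it is enough to prove Theorems~\ref{thm:fixed}(a) and~\ref{thm:sup} in shelving mode.

\subsection{Proof of Proposition \ref{prop:rules}}

(a) We have $i\in S^-$ exactly when $S$ contains both $i$ and a smaller index. So $S^-$ increases with $S$, and \eqref{eq:linear} satisfies Condition~M. Also $\Lambda_t(S)\le\alpha(1+|S^-|)=\alpha(|S|\vee1)$.

The set counted in \eqref{eq:aware} increases with $S$ and is contained in $S^-$. Each $i$ is counted for at most $k$ tasks. This gives Conditions M and W. The level of $j$ involves only indices $i,l$ with $d_l\le d_i\le d_j$, which gives Condition~O. For non-decreasing deadlines, $\mathcal N_i=\{i+1,\ldots,i+k\}$ and the requirement $d_l\le d_i$ is automatic.

(b) By Lemma~\ref{lem:fix}(a), the set selected in dropping mode lies in $\cl_t(\emptyset)$. By Lemma~\ref{lem:fix}(b), this is the set selected in shelving mode. \qed

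\subsection{Proof of Theorem \ref{thm:fixed}}

\textbf{Part (a).} We adapt the leave-one-out argument of \citet{JM}. The level of $j$ is bounded by excluding $j$, and the denominator is found by forcing it in.

Fix $j\in J_t$. Put $\ell_j=f_t^j(C_t(\emptyset\mid\{j\}))$ and $r_j=|\cl_t(\{j\})|$. Both are functions of the streams other than $\mathbf X^j$. If $j$ is wrongly selected by time $t$, then $U_j\le\ell_j$ by Lemma~\ref{lem:fix}(a), and $R_t=r_j$ by Lemma~\ref{lem:fix}(b). Independence and \eqref{eq:valid} give
\[
\E\,\frac{\I\{j\text{ is wrongly selected by }t\}}{R_t\vee1}\le\E\,\frac{\I\{U_j\le\ell_j\}}{r_j}\le\E\,\frac{\ell_j}{r_j}\le\E\,\frac{f_t^j(S_t)}{|S_t\cup\{j\}|}.
\]
The last step uses $C_t(\emptyset\mid\{j\})\subseteq S_t$ and $S_t\cup\{j\}\subseteq\cl_t(\{j\})$, which hold on every sample path. Summing over $j$ proves the first bound. The same argument without denominators proves the second.

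\medskip\noindent\textbf{Part (b).} Sufficiency follows from (a). For necessity, fix $t$ and $S\subseteq J_t$. Take $\alpha$ so small that all levels up to time $t$ are below $1$, and put $q_j=\alpha w_t^j(S)$.

Give the tasks independent p-values that are constant in time. With probability $q_j$, task $j$ has p-value $q_j$ for the wrong arm. Otherwise, if $j\in S$, it has p-value $0$ for the correct arm. All other p-values equal $1$. Then \eqref{eq:valid} holds.

If $j$ is the only task in the first case, then $S_t=S\cup\{j\}$ and $j$ is wrongly selected. Therefore
\[
\frac{\FSR_t}{\alpha}\ge\Big(1-\sum_{i\in J_t}q_i\Big)\sum_{j\in J_t}\frac{w_t^j(S)}{|S\cup\{j\}|}.
\]
Letting $\alpha\to0$ yields \eqref{eq:budget}. \qed

\subsection{Two lemmas for the time-uniform bound}

The first lemma is a deterministic relative of the Gamma-type results for Poisson stopping sets \citep{Zuyev}. Let $J$ be finite, and let $\mu$ be the product of counting measure and Lebesgue measure on $\mathcal E=J\times[0,\infty)$. A \emph{region} is a finite union of sets $\{j\}\times I$, with $I$ a bounded interval.

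Let $G_t(L)$, for $1\le t\le T$ and $L\subseteq J$, be regions that increase with $t$ and with $L$. Call a tuple in $\mathcal E^v$ \emph{$\lambda$-reachable} if, for some $t$, its entries can be ordered as $z_i=(j_i,u_i)$ so that
\begin{equation}\label{eq:reach}
z_i\in G_t(\{j_1,\ldots,j_{i-1}\})\ \text{ for all }i,\qquad \mu\big(G_t(\{j_1,\ldots,j_v\})\big)\le\lambda.
\end{equation}

\begin{lemma}\label{lem:vol}
For every $\lambda\ge0$, the $\lambda$-reachable tuples have $\mu^v$-measure at most $\lambda^v$.
\end{lemma}

\begin{proof}
We use induction on $v$, for all families $G$ at once. For $v=0$ the bound is $1$ and holds trivially.

Lay the intervals that make up $G_1(\emptyset),\ G_2(\emptyset)\setminus G_1(\emptyset),\ \ldots$ end to end on $[0,\infty)$, in this order. After discarding finitely many points, we obtain a measure-preserving injection $\rho$ from $G_T(\emptyset)$ into $[0,\infty)$. The set $P_y=\{y':\rho(y')<\rho(y)\}$ is a region of measure $\rho(y)$. It lies in $G_t(\emptyset)$ whenever $y$ does.

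Take a tuple satisfying \eqref{eq:reach}. We may assume that no entry is a discarded point. Its first entry lies in $G_t(\emptyset)$. Among its entries in $G_T(\emptyset)$, let $y=(j,u)$ minimize $\rho$. Then $y\in G_t(\emptyset)$, so $P_y\subseteq G_t(\emptyset)$ and $\rho(y)\le\lambda$. No entry lies in $P_y$. Hence the other $v-1$ entries, in their original order, are $(\lambda-\rho(y))$-reachable for the family
\[
G^y_s(L)=G_s(L\cup\{j\})\setminus P_y.
\]
This is an increasing family of regions that depends only on $y$. There are $v$ possible positions for $y$. By Fubini's theorem and the induction hypothesis, the measure is at most $v\int_0^\lambda(\lambda-x)^{v-1}\,dx=\lambda^v$.
\end{proof}

The second lemma follows the calculations of \citet{Su} and \citet{CRW}.

\begin{lemma}\label{lem:int}
If $Y\in[0,1]$ and $\Pr(Y>y)\le\sum_{v\ge1}(\alpha v/y)^v/v!$ for all $y\in(0,1)$, then $\E Y\le\alpha\{\log(1/\alpha)+3.5\}$.
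\end{lemma}

\begin{proof}
For $\alpha\ge1/4$ the bound exceeds $1$, so let $\alpha<1/4$. Since $v^v/v!\le2e^{v-2}$ for $v\ge2$, the series is at most $x+2x^2/(1-ex)$ when $x=\alpha/y\le1/4$. Thus
\[
\E Y\le4\alpha+\alpha\log\frac1{4\alpha}+\alpha\int_0^{1/4}\frac{2\,dx}{1-ex}.
\]
The integral is less than $0.84$, and $4-\log4+0.84<3.5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}

\textbf{Part (a).} By monotone convergence, we may restrict the supremum defining $V(\lambda)$ to $t\le T$. For $K\subseteq J_T$ with $|K|=v$, let $A_K\subseteq[0,\infty)^K$ be the union of the boxes
\[
\Big\{u:\ u_{j_i}\le f_t^{j_i}\big(C_t(\{j_1,\ldots,j_{i-1}\}\mid K)\big)\text{ for }i=1,\ldots,v\Big\}.
\]
The union runs over all orderings $j_1,\ldots,j_v$ of $K$ and all $t\le T$ with $K\subseteq J_t$ and $\Lambda_t(\cl_t(K))\le\lambda$. The set $A_K$ is closed downwards and depends only on the streams outside $K$.

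Suppose that all tasks of $K$ are wrongly selected by a time $t\le T$ with $\Lambda_t\le\lambda$. By Lemma~\ref{lem:fix}(b), $\Lambda_t(\cl_t(K))=\Lambda_t\le\lambda$. List $K$ in order of selection. Lemma~\ref{lem:fix}(a) then shows that $U_K=(U_j)_{j\in K}$ lies in the corresponding box. Consequently,
\[
\binom{V(\lambda)}{v}\le\sum_{|K|=v}\I\{U_K\in A_K\}.
\]
The coordinates of $U_K$ are independent of one another and of $A_K$. Each is stochastically at least uniform on $[0,1]$. As $A_K$ is closed downwards, $\Pr(U_K\in A_K)\le\E\,\mathrm{Leb}(A_K)$.

It remains to bound the sum of these volumes. Fix a realization of all streams, and define
\[
G_t(L)=\bigcup_{j\in J_t}\{j\}\times\big[0,f_t^j(\cl_t(L))\big],\qquad L\subseteq J_T.
\]
These regions increase with $t$ and $L$, and $\mu(G_t(L))=\Lambda_t(\cl_t(L))$. Recall that $C_t(L\mid K)\subseteq\cl_t(L)$. So for $u\in A_K$, all $v!$ arrangements of the points $(j,u_j)$, $j\in K$, are $\lambda$-reachable. Different sets $K$ and different arrangements give disjoint sets of tuples. Lemma~\ref{lem:vol} yields
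\[
v!\sum_{|K|=v}\mathrm{Leb}(A_K)\le\lambda^v
\]
for every realization. Taking expectations proves (a).

\medskip\noindent\textbf{Part (b).} Suppose $\FSP_t>y>0$, and put $v=V_t\ge1$. Then $\Lambda_t\le\alpha R_t\le\alpha v/y$, so $V(\alpha v/y)\ge v$. For each fixed $v$, this last event has probability at most $(\alpha v/y)^v/v!$ by (a). Sum over $v$ and apply Lemma~\ref{lem:int} to $Y=\sup_t\FSP_t$.

\medskip\noindent\textbf{Part (c).} For $z\ge1$, the binomial theorem and (a) give $\E z^{V(\lambda)}\le e^{\lambda(z-1)}$. If $R_t=m$ and $\FSP_t\ge\beta$, then $V(\alpha m)\ge\beta m$. By Markov's inequality with $z=\beta/\alpha$, this last event has probability at most $e^{-hm}$. Sum over $m\ge r$. \qed

\subsection{Proof of Theorem \ref{thm:drop}}

\textbf{Part (a).} With non-decreasing deadlines, every forward rule satisfies Condition~O, and Theorem~\ref{thm:fixed} applies. Necessity is proved in Section~\ref{ce:2}.

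\medskip\noindent\textbf{Part (b).} For a forward rule, $\ell_j=f_t^j(S_t)$ is a function of $\mathbf X^1,\ldots,\mathbf X^{j-1}$. Also $V_t\le Q:=\sum_{j\le n_t}\I\{U_j\le\ell_j\}$. We claim that for any such non-negative $\ell_j$, any $\lambda\ge0$ and any $v\ge0$,
\begin{equation}\label{eq:fw}
\E\Big[\binom Qv\,\I\Big\{\sum_j\ell_j\le\lambda\Big\}\Big]\le\frac{\lambda^v}{v!}.
\end{equation}
Use induction on the number of tasks. The claim is trivial if there are none, if $v=0$, or if the constant $\ell_1$ exceeds $\lambda$. Otherwise, let $Q'$ be the count without task $1$, so that $\binom Qv=\binom{Q'}v+\I\{U_1\le\ell_1\}\binom{Q'}{v-1}$. Conditioning on $\mathbf X^1$ bounds the left side of \eqref{eq:fw} by
\[
\frac{(\lambda-\ell_1)^v}{v!}+\ell_1\frac{(\lambda-\ell_1)^{v-1}}{(v-1)!}\le\frac{\lambda^v}{v!}.
\]
If $\FSP_t>y$, then $Q\ge v$ and $\sum_j\ell_j\le\alpha v/y$ for some $v\ge1$. Lemma~\ref{lem:int} completes the proof.

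\medskip\noindent\textbf{Parts (c) and (d).} Put $c=\alpha$ for (c) and $c=\sqrt\alpha$ for (d). It suffices to work with a finite horizon $T$. The algorithm then performs a bounded number of examinations, each with outcome A, B or ``no selection''. The task, time and levels of an examination are determined by the earlier outcomes. We treat $R_t\le1/c$ and $R_t>1/c$ separately.

\emph{Step 1: few selections.} Let $N_r$ count the errors among the first $r$ selections, or among all selections if there are fewer. For each $j$, consider the modified run in which every examination of $j$ returns ``no selection''. Let $b_j$ be the largest level at which $j$ is examined in this run while fewer than $r$ tasks are selected, or $0$ if there is none. Then $b_j$ is independent of $\mathbf X^j$. The two runs agree until $j$ is actually selected. So if $j$ is counted in $N_r$, then $U_j\le b_j$, and hence $\E N_r\le\E\sum_jb_j$.

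Let $S^*$ consist of the first $r-1$ actual selections, or all of them if there are fewer. If $j$ is not among the first $r$ actual selections, the runs agree through the $r$th selection, so $b_j\le f_T^j(S^*)$. These terms sum to at most $\alpha r$ by Condition~W. There are at most $r$ other terms. Each is at most $\alpha$ in (c), and at most $\alpha r$ in (d) by Condition~W. Thus $\E N_r\le2\alpha r$ in (c), and $\E N_r\le\alpha r(r+1)$ in (d).

With $m=\lfloor1/c\rfloor$ and $N_0=0$, summation by parts gives
\[
\max_{r\le m}\frac{N_r}r\le\sum_{r=1}^m\frac{N_r-N_{r-1}}r=\frac{N_m}m+\sum_{r=1}^{m-1}\frac{N_r}{r(r+1)}.
\]
In (c), the expectation is at most $2\alpha\sum_{r\le m}1/r\le2\alpha\{\log(1/\alpha)+1\}$. In (d), it is at most $2\alpha m\le2\sqrt\alpha$.

\emph{Step 2: many selections.} Fix a history of outcomes with positive probability. Let $\Omega_j$ be the set of values of $\mathbf X^j$ that are consistent with the recorded examinations of task $j$, and let $q_j=\Pr(\mathbf X^j\in\Omega_j)$. The history occurs exactly when $\mathbf X^j\in\Omega_j$ for every $j$. By independence, the conditional law of $\mathbf X^j$ given the history is its law conditioned on $\Omega_j$.

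Suppose the next examination concerns $j$. Let $\Delta$ be the unconditional probability of the part of $\Omega_j$ on which it selects the wrong arm. Let $q_j'$ be that of the part on which it selects nothing. Then $\Delta+q_j'\le q_j$.

Let $F_j$ be the sum of these $\Delta$'s over the examinations of $j$ made so far. They are probabilities of disjoint sets, on each of which $U_j$ is at most the level used. So $F_j\le f_t^j(S)$ for the current $t$ and $S$, by \eqref{eq:valid} and Condition~M. Write $R$ and $V$ for the current numbers of selections and errors. Condition~W gives
\begin{equation}\label{eq:F}
F:=\sum_jF_j\le\alpha(R\vee1).
\end{equation}

Set $Y_j=1$ if $j$ has been wrongly selected, and $Y_j=0$ if it has been correctly selected. Define $Y_j$ for unselected $j$, and a process $Z$, by
\begin{align*}
\text{in (c):}\quad&Y_j=\min\{1,(c-F_j)/q_j\},&Z&=\prod_{j\in J_T}\frac{1+Y_j}{1+c},\\
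\text{in (d):}\quad&Y_j=\min\{1,c/q_j\},&Z&=e^{-F/c}\prod_{j\in J_T}\frac{1+Y_j}{1+c}.
\end{align*}
In (c) we have $F_j\le c$, so $Y_j\ge0$. Initially $Z=1$. An examination of $j$ changes only the $j$th factor and adds $\Delta$ to $F$. The conditional mean of the new value of $Y_j$ is
\begin{align*}
\text{in (c):}\quad&\frac{\Delta+\min\{q_j',\,c-F_j-\Delta\}}{q_j}\le Y_j,\\
\text{in (d):}\quad&\frac{\Delta+\min\{q_j',\,c\}}{q_j}\le Y_j+\frac\Delta c.
\end{align*}
For the second inequality, the left side is at most $1=Y_j$ if $q_j\le c$, and at most $c/q_j+\Delta/c$ if $q_j>c$. Since $1+Y_j+\Delta/c\le(1+Y_j)e^{\Delta/c}$, the process $Z$ is a non-negative supermartingale in both cases. By Ville's inequality, its maximum $Z^*\ge1$ satisfies $\Pr(Z^*\ge z)\le1/z$. Hence $\E\log Z^*\le1$.

The selected tasks contribute $2^V(1+c)^{-R}$ to the product. An unselected task contributes at least $(1+c-F_j)/(1+c)\ge e^{-F_j}$ in (c), and at least $1$ in (d). By \eqref{eq:F}, in both cases $Z\ge2^Ve^{-2cR}$ when $R\ge1$. Therefore
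\[
\frac VR\le\frac{c\,(2+\log Z^*)}{\log2}\qquad\text{whenever }R>1/c.
\]
The right side has mean at most $3c/\log2<5c$. Adding the bound from Step~1 proves (c) and (d). \qed

\subsection{Proof of Theorem \ref{thm:dep}}

Clearly (ii) implies (i). Assume (iii). If $j$ is wrongly selected by a time $s\le t$, then $U_j\le\alpha m_t^j(R_s)$. Since $1/R_s=\sum_{r\ge R_s}1/\{r(r+1)\}$,
\[
\max_{s\le t}\FSP_s\le\sum_{j\in J_t}\sum_{r\ge1}\frac{\I\{U_j\le\alpha m_t^j(r)\}}{r(r+1)}.
\]
The right side has mean at most $\alpha D_t\le\alpha$. Letting $t\to\infty$ gives (ii).

Assume (i) and fix $t$. The sequence $m_t^j(r)$ is non-decreasing in $r$ and constant for $r\ge n_t$. Put $m_t^j(0)=0$, and choose $\alpha$ with $\alpha\sum_jm_t^j(n_t)<1$. There are then disjoint events $E_{j,r}$, for $j,r\le n_t$, with probabilities $\alpha\{m_t^j(r)-m_t^j(r-1)\}$.

On $E_{j,r}$, take a set $S\subseteq J_t\setminus\{j\}$ attaining $m_t^j(r)$. Give each task in $S$ the p-value $0$ for its correct arm, and give $j$ the p-value $\alpha m_t^j(r)$ for its wrong arm. All other p-values equal $1$, and all are constant in time. The probabilities telescope, so \eqref{eq:valid} holds. On $E_{j,r}$ we have $S_t=S\cup\{j\}$, with $j$ wrongly selected. Hence
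\[
\alpha\ge\FSR_t\ge\alpha\sum_{j\in J_t}\sum_{r\ge1}\frac{m_t^j(r)-m_t^j(r-1)}r=\alpha D_t,
\]
which is (iii). \qed

\section{Counterexamples}\label{sec:ce}

Let $\theta^j=\mathrm A$ for all $j$. A task \emph{shows a correct signal $q$ from time $s$} if its p-value for A equals $1$ before $s$ and $q$ from $s$ on, while its other p-value is always $1$. A \emph{wrong signal} is defined in the same way with arm B. A task with no signal has both p-values equal to $1$.

Below, a wrong signal $q$ always has probability at most $q$, so \eqref{eq:valid} holds. The p-values come from the e-process that jumps from $0$ to $1/q$ when the signal appears. The law under $\theta^j=\mathrm B$ is obtained by exchanging the arms.

Unless stated otherwise, the tasks are independent, they all arrive before the first decision time, and the mode is dropping. We write $\tau$ for the first time at which arm B is selected for some task, capped at the last time at which a signal can appear.

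\subsection{Counterexample 1: Proposition \ref{prop:sharp}(a)}\label{ce:1}

Use the window rule with $n$ tasks and deadlines $d_j=n+1-j$. A task whose predecessors are all selected has level at least $\alpha/k$. If $j\ge k+2$, that level equals $\alpha$, and the level is below $\alpha$ whenever $j-1$ is unselected.

Tasks $1,\ldots,k+1$ show a correct signal $\alpha/k$ from time $1$. Each task $j\ge k+2$ shows a wrong signal $\alpha$ from time $d_j$ with probability $\alpha$. Otherwise it shows a correct signal $\alpha$ from time $1$.

Let $I$ be the first task with a wrong signal. The tasks before $I$ are selected at time $1$, and $I$ is wrongly selected at time $d_I$. By then task $I+1$ has been dropped, so by induction no later task is selected. Thus $\FSP_n=1/I$, and
\[
\FSR_n=\sum_{j=k+2}^n\frac{\alpha(1-\alpha)^{j-k-2}}j\longrightarrow g_k(\alpha).
\]
For the second claim, remove the deadlines and let the signal of task $j$, correct or wrong, appear at time $j$. Then $\tau=I$ and $\FSP_\tau=1/I$ whenever $I$ exists, which gives the same sum.

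\subsection{Counterexample 2: necessity in Theorem \ref{thm:drop}(a)}\label{ce:2}

Take any schedule with $i<j$ and $d_j<d_i$. Let $l=j+1$ and $0<\eta\le\alpha/2$. From their arrivals on, give these three tasks the levels
\[
f^i=\alpha-\eta,\qquad f^j(S)=\eta\,\I\{i\in S\},\qquad f^l(S)=\alpha\,\I\{i,j\in S\}.
\]
All other tasks have level $0$ and no signal. This forward rule satisfies Conditions M and W.

With probability $\alpha-\eta$, task $i$ shows a wrong signal $\alpha-\eta$ from time $d_j+1$. Otherwise it shows a correct signal $\eta$ from its arrival. Task $j$ shows a correct signal $\eta$ from its arrival. Task $l$ shows a wrong signal $\alpha$ from its arrival with probability $\alpha$, and otherwise has no signal.

Let $t=\max\{d_j+1,a_l\}$. If task $i$ is wrong, it is the only selection. If not, tasks $i$ and $j$ are selected on arrival, and task $l$ is tested at level $\alpha$. Hence
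\[
\FSR_t=\alpha-\eta+(1-\alpha+\eta)\,\alpha/3,
\]
which exceeds $\alpha$ for small $\eta$.

\subsection{Counterexample 3: Proposition \ref{prop:sharp}(b)}

Use the window rule. Tasks $1$ and $2$ show a correct signal $\alpha/k$ from time $1$. They are followed by $n$ blocks, each made of $k-1$ ordinary tasks and then a head. All tasks in block $i$ have deadline $2n+1-i$, and their signals are as follows.
\begin{itemize}
\item An ordinary task shows a wrong signal $\alpha/k$ from time $i$ with probability $\alpha/k$. Otherwise it shows a correct signal $\alpha/k$ from its deadline.
\item The head shows a wrong signal $\alpha$ from its deadline with probability $\alpha$. Otherwise it shows a correct signal $\alpha/k$ from time $i$.
\end{itemize}
A block contains a wrong signal with probability $q$. Let $I$ be the first such block. By time $I$, the selected tasks before block $I$ are $1$, $2$ and the first $I-1$ heads. This remains so through time $2n+1-I$, and every task in block $I$ has level at least $\alpha/k$.

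If an ordinary task in block $I$ is wrong, then $\tau=I$ and $R_\tau\le I+k+1$. Otherwise its head is wrong, and nothing in the block is selected before its deadline. All later blocks then have level $0$ until they are dropped. At time $2n+1-I$ the ordinary tasks of block $I$ are selected. This raises the level of the head to $\alpha$, and the head is wrongly selected, with $R_\tau=I+k+1$. Therefore
\[
\FSR_\tau\ge\sum_{i=1}^n\frac{q(1-q)^{i-1}}{i+k+1}\longrightarrow g_k(q).
\]

\subsection{Counterexample 4: Proposition \ref{prop:sharp}(c)}

Take $n$ blocks, each made of $m$ sponsors and then a head. Put $\varepsilon=m\alpha/2$ and $\eta=\alpha/\{2n(m+1)\}$. Every task has a base level of $0$ or $\eta$, specified below. A head also receives $\alpha/2$ for each selected sponsor in its block. Then $\Lambda_t(S)\le\alpha/2+\alpha|S|/2$, so Condition~W holds. Condition~M is evident in both constructions.

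Each sponsor shows a correct signal $\eta$ from its deadline. Each head shows a wrong signal $\varepsilon$ from its deadline with probability $\varepsilon$, and otherwise a correct signal $\eta$ from time $1$. For $\alpha\le1/4$, both choices of $m$ below give $\varepsilon<1$.

\emph{A forward rule at a stopping time.} Let $m=\lceil\sqrt{2/\alpha}\,\rceil$. All tasks in block $i$ have deadline $n+1-i$. Their base level is $\eta$ exactly when the heads of all earlier blocks are selected.

Let $I$ be the first block with a wrong head. The first $I-1$ heads are selected at time $1$. The blocks after $I$ have level $0$ until they are dropped. At time $n+1-I$, the sponsors of block $I$ are selected, and then its head is wrongly selected. The sponsors of earlier blocks have not yet shown their signals. So $\FSP_\tau=1/(I+m)$. As $n\to\infty$, $I$ becomes geometric with mean $1/\varepsilon$, and Jensen's inequality gives
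\[
\lim_{n\to\infty}\FSR_\tau\ge\frac1{1/\varepsilon+m}\ge\frac1{2\sqrt{2/\alpha}+1}>\frac{\sqrt\alpha}4.
\]

\emph{A general rule at a fixed time.} Let $n=m=\lceil\alpha^{-1/2}\rceil$. Heads have deadline $2$ and base level $\eta$. Sponsors have deadline $1$, and their base level is $\eta$ exactly when the heads of all other blocks are selected.

Suppose exactly one head is wrong. At time $1$, the other heads and the sponsors of the wrong head are selected, and the remaining sponsors are dropped. At time $2$ the wrong head is selected, so $\FSP_2=1/(2m)$. We have $\varepsilon\ge\sqrt\alpha/2$ and $(m-1)\varepsilon\le(1+\sqrt\alpha)/2\le3/4$. Hence
\[
\FSR_2\ge\frac{m\varepsilon(1-\varepsilon)^{m-1}}{2m}\ge\frac\varepsilon8\ge\frac{\sqrt\alpha}{16}.
\]

\subsection{Counterexample 5: Proposition \ref{prop:sharp}(d)}

Let $m=\lceil k/\alpha\rceil$ and let $N\ge2$ be an integer. Use the window rule with $N^m$ tasks and no deadlines. Draw $I$ uniformly from $\{1,\ldots,m\}$. From time $1$, tasks $j\le N^{I-1}$ show a correct signal $\alpha/k$, and tasks $N^{I-1}<j\le N^I$ show a wrong signal $\alpha/k$. The rest have no signal.

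Each task is wrong with probability at most $1/m\le\alpha/k$, so \eqref{eq:valid} holds. A task whose predecessors are all selected has level at least $\alpha/k$, so exactly the first $N^I$ tasks are selected. Thus $\FSP_1=1-1/N$ on every sample path, and $N$ is arbitrary.

\end{document}
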